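\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Invariance of cluster homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

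We give a short proof that the cluster homology, attached by Cornea and Lalonde \cite{CL} to a Lagrangian submanifold $L$, does not depend on the data used to define it. This is Theorem~2 of \cite{CL}. We also prove, with signs, the identity $d^2=0$ on which it rests.

Throughout, $(M,\om)$ is closed or geometrically bounded, and $L\subset M$ is closed, connected and equipped with an orientation and a relative spin structure. Neither monotonicity nor rationality is assumed. Almost complex structures are compatible with $\om$. If $M$ is open, they are taken in a fixed path connected class for which Gromov compactness holds.

The proof in \cite{CL} builds a comparison morphism from a second family of moduli spaces, in which clusters break at several points at once in codimension one. A spectral sequence and an inverse limit handle the case where this morphism is onto, and a zigzag of Morse cobordisms reduces the general case to that one. We use none of these steps. Instead we place the two sets of data on two attracting slices of $L\times S^1$. A cluster rooted in a slice cannot leave it, so both cluster algebras are subalgebras of a third, generated by the critical points in $L\times[0,1]$. The extra generators cancel in pairs under the Morse differential, and one explicit homotopy shows that both inclusions are quasi-isomorphisms.

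Two points about the scope of the result must be made at once.

\smallskip\noindent
\emph{a}. The cluster complex exists only after transversality has been achieved by abstract perturbations. In \cite{CL} their existence is assumed and the proof is deferred. We do not prove it either: \emph{our results are conditional on Hypothesis} (P) \emph{of} \S\ref{ss:hyp}. Remark~\ref{rem:cone} also obtains invariance, in a few lines, from exactly the analytic assumptions of \cite{CL}.

\smallskip\noindent
\emph{b}. The complex is defined in \cite{CL} with one completion, while the invariance proof there uses another. With the first completion the theorem is false in general, as we show in \S\ref{s:counter}. We prove it for the second, for a third that involves no auxiliary constant, and for the first when all disks have positive Maslov index.

\section{Overview of the construction and results.}

\subsection{The cluster complex and the main statements}\label{ss:def}

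Let $\Gamma$ be the image of $(\mu,\om):\pi_2(M,L)\to 2\Z\times\R$, and let $\Lambda=\Q[\Gamma]$, graded by $|e^\la|=-\mu(\la)$. For a finite dimensional graded rational vector space $V$, let $\Aa(V)$ be a completion of $SV\otimes\Lambda$, where $SV$ is the free graded commutative algebra on $V$. Its homogeneous elements are formal rational combinations of terms $we^\la$ of a given degree, with $w$ a word of length $\ell(w)$ in a basis of $V$. They are subject to one of the following conditions, for every $E\in\R$:
\begin{itemize}
\item[(I)] only finitely many \emph{classes} $\la$ with $\om(\la)\le E$ occur;
\item[(II)] only finitely many terms with $\eps\ell(w)+\om(\la)\le E$ occur, where $\eps>0$ is fixed;
\item[(III)] only finitely many terms with $\ell(w)\le E$ and $\om(\la)\le E$ occur.
\end{itemize}
The completion printed in \cite[\S1.1]{CL} is (III). The inverse limit in \cite[\S2.2.2]{CL} is taken over the word-area filtration, which gives (II) with $\eps$ half the least area of a disk.

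A set of data $D=(J,f,g,\nu)$ consists of an almost complex structure, a Morse--Smale pair on $L$ and a system of perturbations. Put
\[
\Cl(L;D)=\Aa\big(\Q\langle\Crit f\rangle\big),\qquad |x|=\ind(x)-1 .
\]
For a critical point $x$, a sequence $\y=(y_1,\dots,y_k)$ of critical points with $k\ge0$, and $\la\in\Gamma$, there is a compact space $\Mm^x_\y(\la)$ of \emph{clusters}. These are trees of holomorphic disks joined by flow lines, with root $x$ and labelled terminations $\y$; see \S\ref{ss:cells}. Its virtual dimension is $|x|-\sum|y_j|+\mu(\la)-1$. Let $a^x_\y(\la)\in\Q$ be its perturbed signed count if this dimension is $0$, and let $a^x_\y(\la)=0$ otherwise. The differential is the $\Lambda$-linear derivation of degree $-1$ with
\begin{equation}\label{eq:d}
dx=\sum_{\la,\,k}\ \frac1{k!}\sum_{\y=(y_1,\dots,y_k)}a^x_\y(\la)\,y_1\cdots y_k\,e^\la .
\end{equation}
The factor $1/k!$ divides out the labelling. Writing $\p$ for the Morse differential, we have
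\begin{equation}\label{eq:gap}
d=\p+\sum_{\la\in\Gamma_+}e^\la d_\la ,
\end{equation}
where each $d_\la$ is a derivation of the power series algebra on the critical points. The set $\Gamma_+$ consists of classes of positive area, and by Gromov compactness only finitely many of them lie below any given area. So $d$ is defined on all three completions.

\begin{theorem}\label{th:d2}
Assume {\rm (P)}. Then $d^2=0$.
\end{theorem}

\begin{theorem}\label{th:inv}
Assume {\rm (P)}. Let $D_i=(J_i,f_i,g_i,\nu_i)$, $i=0,1$, be two sets of data. Join $J_0$ to $J_1$ by a path $J_s$, and let $\hbar\in(0,\infty]$ be the infimum of the areas of the nonconstant stable $J_s$-holomorphic disks. Use the completion {\rm (I)}, or {\rm (II)} with $\eps<\hbar$, or, if all these disks have positive Maslov index, {\rm (III)}. Then there are inclusions of differential graded $\Lambda$-algebras
\[
\Cl(L;D_0)\hookrightarrow\mathcal C\hookleftarrow\Cl(L;D_1)
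\]
which induce isomorphisms in homology.
\end{theorem}

Thus, with the completion (I), the algebra $\Cl H_*(L)=H_*(\Cl(L;D))$ is independent of $D$ up to isomorphism, with no restriction on $L$. A symplectomorphism transports all the data, so $\Cl H_*(L)$ is in particular an invariant of the Hamiltonian isotopy class of $L$.

\subsubsection{The role of the completion.}
The restriction attached to (III) cannot be dropped.

\begin{proposition}\label{pr:counter}
Assume {\rm (P)}. There is a Lagrangian sphere in a quintic threefold whose cluster homology, computed with the completion {\rm (III)}, is zero for one Morse function and nonzero for another.
\end{proposition}

\begin{example}\label{ex:toy}
The mechanism is seen on two generators. Let $|x|=1$, $|y|=0$, $dy=0$ and $dx=y+e^\la$, with $\mu(\la)=0<\om(\la)$. In (I) the pair cancels and the unit survives in homology, by Lemma~\ref{lem:key} with $W=0$. In (III) the element $y+e^\la$ has the inverse $\sum_j(-y)^je^{-(j+1)\la}$, so the unit is a boundary.
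\end{example}

\subsubsection{Relations to earlier work.}\

A. Fukaya, Oh, Ohta and Ono \cite{FOOO} associate to $L$ a filtered $A_\infty$-algebra, unique up to homotopy equivalence. Cho \cite{Cho} deduces from their theorem an invariant Chevalley--Eilenberg theory and compares it with cluster homology. He completes by energy, and he points out that (III) behaves differently when $L$ is obstructed. We have not seen the failure of invariance recorded. Charest \cite{Ch} constructs cluster complexes for monotone $L$ and proves invariance of the nonsymmetric version using quilted clusters. Transversality for related spaces of treed disks is treated in \cite{CW,Ra}; we do not claim that these works contain (P).

B. The idea of deducing invariance from $d^2=0$ one dimension higher is not ours. Ekholm, Etnyre and Sullivan \cite{EES} use it for handle slides in Legendrian contact homology, and attracting slices appear in Ekholm--K\'alm\'an \cite{EK}. The homotopies of \cite{FOOO} are also built on $[0,1]\times L$. Here a single cylinder compares all the choices at once, with no bifurcation analysis.

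C. The homotopy in Lemma~\ref{lem:key} is the classical one for contractible algebras \cite{Su}, corrected by a geometric series. Morse pairs are also cancelled, for another purpose, in \cite[\S4.2]{CL}.

\section{The cluster complex and its invariance.}

\subsection{Clustered moduli spaces}

\subsubsection{Cells and faces.}\label{ss:cells}
We recall the spaces of \cite[\S2.1]{CL}. Write $W^u(z)$ and $W^s(z)$ for the unstable and stable manifolds of the negative gradient flow. A cluster in $\Mm^x_\y(\la)$ is a finite rooted tree of stable $J$-holomorphic disks of total class $\la$, taken up to reparametrization. Each disk has on its boundary one \emph{entry} point and some \emph{exit} points. The entry point of the first disk maps to $W^u(x)$. The entry point of any other disk is reached from an exit point of its parent by flowing for a time $t\ge0$. The remaining exit points are labelled $1,\dots,k$, and the $j$-th maps to $W^s(y_j)$.

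Constant disks occur only as ghosts, tied to nonconstant ones by edges of length zero. For $\la=0$ we allow only $k=1$, and the clusters are the unparametrized flow lines. Broken clusters are included in $\Mm^x_\y(\la)$.

In a top cell, the disks are smooth and nonconstant, their special points are distinct, and all times are positive. The faces of codimension one are of three kinds.
\begin{itemize}
\item[(A)] An edge has length zero. This is also a face of the cell in which its two disks are glued into one.
\item[(B)] Two special points collide and form a ghost. This is also a face of the cell in which they have passed each other.
\item[(C)] One flow line breaks at a critical point.
\end{itemize}
Cells are glued along the faces (A) and (B).

\subsubsection{The analytic input.}\label{ss:hyp}\

\smallskip\noindent
{\bf Hypothesis (P).} \emph{The following hold for every $(M,L,J,f,g)$.}

\smallskip\noindent
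(P1) \emph{There are systems $\nu$ of small multivalued perturbations of the Cauchy--Riemann equation, invariant under relabelling and given on a broken cluster by the perturbations of its pieces, which make the spaces of dimension at most one regular and transverse to the faces. More precisely, empty spaces stay empty, and spaces of negative dimension become empty. Those of dimension $0$ become finite sets of rationally weighted points of the top cells. Those of dimension $1$ become compact weighted branched $1$-manifolds, bounded by the once broken clusters with the product weights.}

\smallskip\noindent
(P2) \emph{Suppose that all clusters rooted in a set $R\subset\Crit f$ break and terminate only in $R$. Then such a system, given for the roots in $R$, extends to all roots.}

\smallskip
Part (P1) is the analytic statement postponed in \cite[\S2.1.4]{CL}, together with the unsigned boundary formula used there. As is usual with abstract perturbations, we do not ask $J$ to be generic. Part (P2) is the inductive step by which such systems are built. It replaces the existence of compatible perturbations for a second family of moduli spaces, which is assumed in \cite[\S2.2.1]{CL}. From now on $\Mm^x_\y(\la)$ denotes the perturbed space.

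\subsubsection{Orientation.}
We use the standard calculus of determinant lines. Lines are graded by virtual dimension and commute by the Koszul rule, and we omit the symbol $\otimes$. The outward normal line to a face is denoted by $\n$.

Consider the disks with one boundary marked point, and let $\delta$ be the determinant line of the virtual fibre of their evaluation map to $L$. Its degree $\mu-2$ is even. We quote one fact \cite[Theorem 8.1.1 and Proposition 8.3.3]{FOOO}: the relative spin structure orients $\delta$, and along a face where the disk splits in two, the gluing isomorphism
\begin{equation}\label{eq:diskglue}
\delta\cong\n\,\zeta\,\delta'\delta''
\end{equation}
has a sign independent of the two classes. Here $\zeta$ is the counterclockwise tangent line, at the node, to the circle carrying the marked point. Reversing every $\delta$ if necessary, we take this sign to be $+$.

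For each critical point $z$, choose small spheres $S^u(z)\subset W^u(z)$ and $S^s(z)\subset W^s(z)$ transverse to the flow. Measure the first edge $e_0$ of a cluster from $S^u(x)$, and the $j$-th terminal edge up to $S^s(y_j)$. Every edge $e$ now has a real length, with tangent line $\tau_e$. Every edge $e\ne e_0$ starts at an exit point, with tangent line $\zeta_e$.

Let $o_z$ be the determinant line of $S^u(z)$, and let $c_z$ be the dual of the normal determinant line of $S^s(z)$ in $L$. Both have the parity of $|z|$. The products $\tau o_z$ and $c_z\tau$ are the corresponding lines for $W^u(z)$ and $W^s(z)$. This defines $o_z$ and $c_z$ when a sphere is empty, and it gives the meaning of the formulas below when an edge is constant.

When a long edge $e$ breaks at $z$ into $e'$ followed by $e''$, Morse gluing gives
\begin{equation}\label{eq:morseglue}
\tau_e\cong(\tau_{e''}o_z)\,\n\,(c_z\tau_{e'}).
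\end{equation}
The sign depends only on $z$, because the trajectories with free ends that are broken at $z$ form the connected space $W^s(z)\times W^u(z)$. Orient $o_z$ arbitrarily, and orient $c_z$ so that this sign is $+$.

A top cell is an iterated fibre product of these ingredients. So we may orient it by the canonical isomorphism
\begin{equation}\label{eq:or}
\det T\Mm^x_\y(\la)\ \cong\ c_{y_1}\cdots c_{y_k}\ \prod_{\rm disks}\delta\ \prod_{e\ne e_0}(\tau_e\zeta_e)\ \ \tau_{e_0}o_x .
\end{equation}
The factors in the two middle products are even, so their order is immaterial. The formula includes the case of a single flow line.

\begin{lemma}\label{lem:or}
{\rm i.} Exchanging $y_j$ and $y_{j+1}$ multiplies the orientation by $(-1)^{|y_j||y_{j+1}|}$.

{\rm ii.} The two sides of a face {\rm (A)} or {\rm (B)} induce opposite orientations on it.

{\rm iii.} If $\Mm^x_\y(\la)$ has dimension one, its oriented boundary is
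\[
\bigsqcup_{z,\ I\subset\{1,\dots,k\},\ \la'+\la''=\la}\sgn(I)\ \Mm^z_{\y_I}(\la'')\times\Mm^x_{z,\y_{I^c}}(\la'),
\]
where $\sgn(I)$ is the Koszul sign of the permutation taking $\y$ to $(\y_I,\y_{I^c})$.
\end{lemma}

\begin{proof}
Part i is read off from \eqref{eq:or}.

At a face (A), the cell containing the edge $e$ has $\tau_e=-\n$. It therefore contributes $-\n\zeta_e\delta'\delta''$ where, by \eqref{eq:diskglue}, the glued cell contributes $\n\zeta_e\delta'\delta''$. At a face (B), the two cells lie on opposite sides of the wall where the points cross, and both are oriented by the same expression \eqref{eq:or}. This proves ii.

For iii, let $e$ break at $z$, and let $I$ be the set of terminations below the break. At the cost of $\sgn(I)$, put the lines $c_{y_j}$ with $j\in I$ first. Follow them by the even factors lying below $e$, and then by $\tau_e\zeta_e$. (If $e=e_0$, the factors are already in order.) Substituting \eqref{eq:morseglue} turns \eqref{eq:or} into
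\[
\det T\Mm^z_{\y_I}(\la'')\ \cdot\ \n\ \cdot\ \det T\Mm^x_{z,\y_{I^c}}(\la'),
\]
with both pieces oriented by \eqref{eq:or}. The pieces have dimension zero, so $\n$ moves to the front without a sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:d2}]
Since $d^2$ is a derivation, it suffices to evaluate it on a generator $x$. By Lemma~\ref{lem:or}.i and the Leibniz rule,
\[
d^2x=\sum\frac{1}{k'!\,k''!}\ a^z_{\y''}(\la'')\,a^x_{z,\y'}(\la')\ \y''\y'\,e^{\la'+\la''},
\]
where $\y',\y''$ run over sequences of lengths $k',k''$ and are identified with the corresponding words. A set of $k=k'+k''$ labels has $k!/(k'!\,k''!)$ subsets of size $k''$. By Lemma~\ref{lem:or}.iii, therefore,
\[
d^2x=\sum_{\la,k,\y}\frac1{k!}\ \#\p\Mm^x_\y(\la)\ y_1\cdots y_k\,e^\la ,
\]
the sum being over the spaces of dimension one. These are compact, and they are oriented by Lemma~\ref{lem:or}.ii. So each weighted boundary count is zero.
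\end{proof}

\subsection{Proof of the invariance}

\subsubsection{An algebraic lemma.}

\begin{lemma}\label{lem:key}
Let $W\subset V$ be finite dimensional graded spaces in degrees $\ge-1$. Let $d$ be a differential on $\Aa(V)$ of the form \eqref{eq:gap}, with $\p V\subset V$, which preserves $\Aa(W)$. Use the completion {\rm (I)}, or {\rm (II)} with $\eps<\min\om(\Gamma_+)$, or, if $\mu>0$ on $\Gamma_+$, {\rm (III)}. If $(V/W,\p)$ is acyclic, then $\Aa(W)\hookrightarrow\Aa(V)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Choose homogeneous $u_j\in V$ such that the $u_j$ and $\p u_j$ together project to a basis of $V/W$. Let $h$ be the $\Lambda$-linear derivation of degree $+1$ with
\[
h|_W=0,\qquad hu_j=0,\qquad h(\p u_j)=u_j .
\]
The derivation $N=\p h+h\p$ kills $W$ and fixes each $u_j$ and $\p u_j$. It thus multiplies a word by the number of its letters outside $W$, and so it is invertible on $Q=\Aa(V)/\Aa(W)$. On $Q$ we have
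\[
dh+hd=N(1+N^{-1}K),\qquad K=\sum_{\la\in\Gamma_+}e^\la(d_\la h+hd_\la).
\]
Each application of $N^{-1}K$ adds an element of $\Gamma_+$ to the class of a term, and shortens its word by at most one letter. Hence $\sum_j(-N^{-1}K)^j$ converges:
\begin{itemize}
\item[-] in (I), because only finitely many sums of elements of $\Gamma_+$ lie below a given area;
\item[-] in (II), because each step also raises $\eps\ell+\om$ by at least $\min\om(\Gamma_+)-\eps$;
\item[-] in (III), because words are not shortened at all. Indeed, the derivation $d_\la h+hd_\la$ has degree $\mu(\la)\ge2$, so its value on a generator has positive degree and hence no constant term.
\end{itemize}
So $dh+hd$ is an automorphism of the complex $Q$. It is also null-homotopic, and therefore $H_*(Q)=0$.
\end{proof}

\subsubsection{The cylinder.}

\begin{proof}[Proof of Theorem \ref{th:inv}]
Let $T^2=\C/(2\Z+\sqrt{-1}\,\Z)$, let $s$ be the real part of its coordinate, and let $S^1=\R/2\Z\subset T^2$. Consider
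\[
\tilde L=L\times S^1\ \subset\ \tilde M=M\times T^2,
\]
with the product symplectic form, orientation and relative spin structure. Run along the path $J_s$ and back, to get a smooth loop with $J_s=J_i$ for $s$ near $i=0,1$. Put $\tilde J=J_s\oplus\sqrt{-1}$. The projection to $T^2$ is holomorphic and $\pi_2(T^2,S^1)=0$. So $\tilde L$ has the same group $\Gamma$ as $L$, and a stable $\tilde J$-holomorphic disk is just a stable $J_s$-holomorphic disk in some $M\times\{s\}$. In particular, along a cluster the coordinate $s$ changes only on flow lines.

Choose a Morse--Smale pair on $\tilde L$ with
\[
(\tilde f,\tilde g)=\big(f_i+(s-i)^2,\ g_i+ds^2\big)\quad\text{near }L\times\{i\},\quad i=0,1.
\]
A generic extension of these formulas will do. Flow lines issuing from a critical point in one of the two slices stay there and are transverse already. All other connecting flow lines pass through the region where the metric may be varied. The critical points in $L\times\{i\}$ are those of $f_i$, with the same indices and the same unstable manifolds. The sets $L\times\{0\}$, $L\times\{1\}$ and $L\times[0,1]$ are closed and invariant under the flow. Hence a cluster, broken or not, whose root lies in one of these sets has all its flow lines and disk boundaries in that set.

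The clusters rooted in $L\times\{i\}$ are thus exactly the clusters of $(L,J_i,f_i,g_i)$. Perturb them by $\nu_i$, acting on the $M$-component only. The $T^2$-component remains holomorphic, hence constant, so the perturbed clusters are those of $D_i$.

They are still regular in $\tilde M$. Indeed, the linearized problem is the direct sum of the problem for $L$ and a normal problem. On each disk the normal operator is the standard $\bar\p$ with real boundary values, which is onto and has the real constants as kernel. The constant must vanish on the first disk. It is multiplied by $e^{-2t}$ along an edge of length $t$, and it is unconstrained at the terminations. Solving from the root downwards shows that the normal problem is invertible. The lines $\delta$, $o_z$, $c_z$ and the isomorphisms \eqref{eq:diskglue} and \eqref{eq:morseglue} are unchanged by the trivial summand, so the signs given by \eqref{eq:or} are those of $D_i$.

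By (P2), these perturbations extend to all clusters of $\tilde L$, and Theorem~\ref{th:d2} gives a differential $\tilde d$. Let $V$ be spanned by the critical points in $L\times[0,1]$, and let $V_i\subset V$ be spanned by those in $L\times\{i\}$. We have shown that $\tilde d$ preserves $\mathcal C=\Aa(V)$, and that $\Aa(V_i)$ is a differential subalgebra equal to $\Cl(L;D_i)$.

Finally, for small $\eta>0$, the quotient $(V/V_0,\p)$ is the Morse complex of the region $L\times[\eta,1+\eta]$, up to a shift in degree and sign conventions. The flow enters this region through $s=1+\eta$ and leaves it through $s=\eta$. The Morse complex of such a region computes its homology relative to the exit set \cite{Sa}, which here is
\[
H_*\big(L\times[\eta,1+\eta],\,L\times\{\eta\};\Q\big)=0 .
\]
In the same way $V/V_1$ is acyclic. The classes in $\Gamma_+$ are sums of classes of nonconstant stable $J_s$-holomorphic disks, so Lemma~\ref{lem:key} applies to both inclusions.
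\end{proof}

\begin{remark}\label{rem:cone}
Suppose that one grants, instead of (P2), the moduli spaces of \cite[\S2.2.1]{CL} and the algebra morphism $\phi$ that they define. The same series then proves that $\phi$ is a quasi-isomorphism in (I) and (II), with no surjectivity assumption. The area zero part of $\phi$ is $S\phi_0$, where $\phi_0$ is the Morse continuation map. Write the differential of the cone of $\phi$ as $b=b_0+b_+$, where $b_0$ is the differential of the cone of $S\phi_0$. Over $\Q$, the K\"unneth formula shows that $b_0$ is acyclic in each word length, so it has a contraction $H$ preserving length. Then $bH+Hb=1+(b_+H+Hb_+)$. Each term in the bracket adds some area $a\ge\hbar$ and removes at most $a/\hbar$ letters. So $bH+Hb$ is invertible, and the cone is acyclic.
\end{remark}

\section{A counterexample and a comment.}\label{s:counter}

\begin{proof}[Proof of Proposition \ref{pr:counter}]
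Let $C\subset\C P^4$ be the conic $x_3=x_4=0$, $x_1^2+x_2^2=x_0^2$. A general quintic containing $C$ is smooth, and $C$ has normal bundle $\mathcal O(-1)^{\oplus2}$ in it \cite{Ka}. Among the quintics containing $C$, the real ones close to $x_0^3(x_1^2+\dots+x_4^2-x_0^2)$ are Zariski dense, so we may take $M$ to be a general one of these. Its real locus has a component $L\cong S^3$ containing the real points of $C$. Give lines area $1$. Since $\pi_2(M,L)=\pi_2(M)$ and $c_1(M)=0$, all Maslov indices vanish and all areas are integers. One half of $C$ is an embedded disk $u_0$ of area $1$, whose class we call $\la$. It is regular, because $H^1(C;TM|_C)=0$, and so it persists when the complex structure is slightly changed to a generic $J$.

For generic $J$ and $\dim L\ge3$, every nonconstant disk covers a simple one, and simple disks are regular. Moreover, if two simple disks meet in an infinite set, then one contains the other (see \cite{La} and \cite[\S3.2]{BC}). The area $1$ is minimal, and generically the finitely many spheres of area $1$ miss $L$. So the disks of class $\la$ are simple, regular and finite in number. Nested simple disks of equal area coincide, so some arc of the boundary of $u_0$ meets no other disk of class $\la$. Let $Z$ be the $1$-cycle in $L$ formed by the boundaries of these disks, oriented by $\delta$. A small unknot $\kappa$ around that arc has linking number $\pm1$ with $Z$.

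Take a Morse--Smale pair adapted to the genus one Heegaard splitting of $L$ with core $\kappa$, in general position with respect to $Z$. It has one critical point $x$ of index $2$, and $W^u(x)$ is a cell attached with degree $\pm1$ to a circle close to $\kappa$. For small $\nu$ we get
\[
a^x_\emptyset(\la)=\pm\,W^u(x)\cdot Z=\pm1 .
\]
In the completion (III), the cluster algebra is a power series algebra over the field $\Q((e^\la))$. The cycle $v=dx$ has nonzero constant term and is therefore invertible. As in \cite[Proposition 1.3]{CL}, we conclude that $d(v^{-1}x)=1$, so the homology vanishes.

Now take a Morse function with two critical points. The generators have degrees $-1$ and $2$, so their differentials have degrees $-2$ and $1$. Since $\Lambda$ lies in degree zero, neither differential has a constant term. Hence no boundary has a constant term, and the unit is nonzero in homology.
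\end{proof}

\noindent
{\bf Concluding remark.} The criterion of \cite{CL} that a constant term in the differential forces acyclicity belongs to the completion (III). It fails in (I), by Example~\ref{ex:toy}, and the proof above shows that it is incompatible with invariance in general. We have not examined how this affects the fine Floer homology or the applications in \cite{CL}.

\end{document}
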